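\documentclass[a4paper]{scrartcl}
\usepackage{amsthm,amsmath,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\m{\mathfrak{m}}
\def\dist{\textup{dist}}
\def\Div{\textup{div}\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Convergence of the perimeters for anisotropic and crystalline flat flows without mean convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the Almgren--Taylor--Wang scheme in any dimension, with arbitrary norms as anisotropy and mobility. We prove that the time-integrated perimeters converge for all but countably many of the finite perimeter superlevel sets of any continuous, compactly supported function. No condition on the curvature is required. The same conclusion holds for every strictly star-shaped set of finite perimeter. We also show that exceptional sets exist: for the cubic anisotropy in dimension $d\ge3$, we construct a periodic set with a flat flow that vanishes in finite time, while the approximating perimeters stay bounded away from zero forever.
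\end{abstract}

\tableofcontents

\section{Introduction}

Given two norms $\phi,\psi$ on $\R^d$, the anisotropic mean curvature flow with mobility $\psi$ moves a set $E(t)$ with normal velocity
\begin{equation}\label{eq:MCF}
V=-\psi(\nu_{E(t)})\,\kappa^\phi_{E(t)},
\end{equation}
where $\kappa^\phi_E$ is the first variation of the perimeter
\[
P(E)=P_\phi(E):=\int_{\partial^*E}\phi(\nu_E)\,d\mathcal H^{d-1}.
\]
We assume no regularity of $\phi$ or $\psi$, so crystalline flows are included. Almgren, Taylor and Wang \cite{ATW} and Luckhaus and Sturzenhecker \cite{LS} approximate \eqref{eq:MCF} by time-discrete evolutions $E_h(t)$, whose limits $E(t)$ as the step $h$ tends to zero are called \emph{flat flows}. To pass to the limit in the equation, it is assumed in \cite{LS}, and in later works such as \cite{CDM}, that
\begin{equation}\label{eq:per}
\lim_{h\to0}\int_0^TP(E_h(t))\,dt=\int_0^TP(E(t))\,dt\qquad\text{for all }T>0 .
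\end{equation}
This hypothesis says that two sheets of $\partial E_h(t)$ do not cancel in the limit.

For flows with singularities, \eqref{eq:per} has been verified only under geometric restrictions on the initial set. It holds for convex sets \cite{BCCN}. De Philippis and Laux \cite{DPL} proved it for strictly mean convex sets in the isotropic case, and Chambolle and Novaga \cite{CN} for strongly outward minimizing sets and general $\phi,\psi$. Recently, De Gennaro and Stuvard \cite{DGS} showed that for the isotropic flow and $d\le7$ the varifold limits of the scheme are integral Brakke flows, and deduced \eqref{eq:per} for initial sets with entropy less than $2$.

Other results describe the limit evolution without establishing \eqref{eq:per}. Almost every level set of the isotropic viscosity solution is a unit density Brakke flow \cite{ES} and a $BV$ solution \cite{UL}. Antonini, De Rosa, Morini and Stuvard \cite{ADMS} obtained both properties, by elliptic regularization, for non-fattening flat flows with $\phi$ of class $C^1$ and strictly convex.

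We show here that \eqref{eq:per} holds generically, with no geometric restriction. Among the finite perimeter superlevel sets of a continuous function with compact support, it fails for \emph{at most countably many} (Theorem~\ref{th:main}). The dimension and the norms are arbitrary, no subsequence is extracted, and the minimizers may be selected in any way. The method also applies to prescribed initial sets. It covers all strictly star-shaped sets of finite perimeter, and all those that the scheme moves immediately into their interior, including the ones considered in \cite{CN}.

It is then natural to ask whether \eqref{eq:per} always holds. We prove that it does not (Theorem~\ref{th:example}), for the cubic anisotropy on a flat cylinder of dimension $d\ge3$, a setting in which Theorem~\ref{th:main} is also valid. We do not know whether there are exceptional sets which are bounded in $\R^d$, or exceptional sets for the isotropic perimeter.

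The starting point of our proof is an idea of \cite{DPL}: uniform convergence becomes strict $BV$ convergence in the presence of a minimality property. Their outward minimality is replaced by a lower bound on the least perimeter of a set lying between two nested discrete flows. This bound was suggested by the $L^1$ estimate of Evans and Spruck \cite{ES} for the curvature of the level sets, but its proof uses only submodularity.

\smallskip

Section~\ref{sec:def} recalls the scheme and proves the lower bound. Section~\ref{sec:conv} contains the convergence results, and Section~\ref{sec:ex} the counterexample.

\section{Preliminary definitions and estimates}\label{sec:def}

\subsection{The discrete scheme}\label{sec:scheme}

The ambient space $M$ is either $\R^d$ or the flat cylinder $(\R/2\Z)^{d-1}\times\R$. The perimeter is lower semicontinuous in $L^1$ and submodular:
\begin{equation}\label{eq:sub}
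P(E\cup F)+P(E\cap F)\le P(E)+P(F).
\end{equation}
For a bounded Borel set $E\subset M$ let $d_E:=\dist(\cdot,E)-\dist(\cdot,M\setminus E)$, where distances are measured with the dual norm $\psi^\circ$. Given $h>0$, we consider the problem
\[
\min_F\ P(F)+\frac1h\int_Fd_E .\eqno(ATW)
\]
If $E$ is empty, the solution is empty by convention. Minimizers satisfy density estimates, and we identify each of them with the open set of its points of density one. A \emph{discrete flow} starting from $E^0$ is a sequence $(E^n)_{n\ge0}$ in which $E^{n+1}$ is any solution of $(ATW)$ with datum $E^n$. We write $E_h(t):=E^{[t/h]}$.

We use the following standard facts \cite{ATW,LS,CMNP}. Every minimizer $F$ satisfies
\begin{equation}\label{eq:Linfty}
F\triangle E\subset\{|d_E|\le C_0\sqrt h\},\qquad C_0=C_0(d,\phi,\psi).
\end{equation}
The discrete flows starting from a bounded set $E^0$ of finite perimeter are equibounded, their perimeters do not increase, and
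\[
|E_h(t)\triangle E_h(t')|\le C\sqrt{|t-t'|+h}\qquad\text{for }t,t'\ge h.
\]
Hence, along subsequences, $E_h(t)\to E(t)$ in $L^1$ for all $t>0$. Any such limit is a \emph{flat flow}, and is continuous from $(0,\infty)$ to $L^1$.

\subsection{The level set flow}

We need the convergence theorem of Chambolle, Morini, Novaga and Ponsiglione, in the following form.

\begin{theorem}[{\cite[Section 5]{CMNP}}]\label{th:CMNP}
Let $u_0\in C_c(M)$, $u_0\ge0$. There is a continuous function $u$ on $M\times[0,\infty)$, with $u(\cdot,0)=u_0$ and with support bounded in space, which has the following property. For all $s,\e,T>0$ there is $h_0>0$ such that, if $h<h_0$, $t,t'\in[0,T]$ and $|t-t'|<h_0$, every discrete flow satisfies
\begin{align*}
E^0\subset\{u_0\ge s\}\ &\Longrightarrow\ E_h(t)\subset\{u(\cdot,t')>s-\e\},\\
E^0\supset\{u_0>s\}\ &\Longrightarrow\ E_h(t)\supset\{u(\cdot,t')>s+\e\}.
\end{align*}
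\end{theorem}

The function $u$ is the level set solution of \eqref{eq:MCF}. What is stated in \cite{CMNP} is the locally uniform convergence, for uniformly continuous data on $\R^d$, of the level set scheme built on the map $E\mapsto\{w_E\le0\}$. Here $w_E$ is the solution of $-h\,\Div\zeta+w_E=d_E$, $\zeta\in\partial\phi(\nabla w_E)$.

The form above follows by comparison. Every solution of $(ATW)$ lies between $\{w_E<0\}$ and $\{w_E\le0\}$; on the cylinder one lifts $E$ to $\R^d$, and $w_E$ is periodic by uniqueness. If $\dist(A,M\setminus B)\ge r>0$, then $w_A\ge w_B+r$. As $w_B$ is $1$-Lipschitz, $\{w_A\le0\}$ is at distance at least $r$ from $\{w_B\ge0\}$. By induction, an arbitrary discrete flow is trapped by the flows of \cite{CMNP} that start from slightly different levels.

\subsection{The least perimeter between two discrete flows}

\begin{definition}
For bounded sets $A\subset B$ we let
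\[
\m(A,B):=\inf\{P(F):A\subset F\subset B\},
\]
the inclusions being understood up to null sets. For a discrete flow with $P(E^0)<\infty$ we let
\[
D^+(E_h,t):=\sum_{n=1}^{[t/h]}\big(P(E^{n-1}\cup E^n)-P(E^n)\big),\qquad
D^-(E_h,t):=\sum_{n=1}^{[t/h]}\big(P(E^{n-1}\cap E^n)-P(E^n)\big).
\]
\end{definition}

Formally, $D^+$ and $D^-$ are the amounts of perimeter dissipated where the curvature is positive and negative, respectively. Summing \eqref{eq:sub} over the steps gives
\begin{equation}\label{eq:upper}
P(E_h(t))+D^+(E_h,t)+D^-(E_h,t)\le P(E^0).
\end{equation}
We look for an inequality in the opposite direction.

\begin{lemma}\label{lem:step}
Let $P(E)<\infty$ and let $E'$ solve $(ATW)$. Then $P(E\cup E')\ge P(E')$, $P(E\cap E')\ge P(E')$, and
\begin{align}
P(F\cup E)&\le P(F)+P(E\cup E')-P(E')&&\text{if }F\supset E',\label{eq:step+}\\
P(F\cap E)&\le P(F)+P(E\cap E')-P(E')&&\text{if }F\subset E'.\label{eq:step-}
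\end{align}
\end{lemma}

\begin{proof}
If $E\cap E'\subset G\subset E\cup E'$, then $\int_Gd_E\le\int_{E'}d_E$, so that $P(G)\ge P(E')$ by minimality. This gives the first two claims. If $F\supset E'$, then \eqref{eq:sub} applied to $F$ and $E\cup E'$ reads
\[
P(F\cup E)+P(G)\le P(F)+P(E\cup E'),\qquad G=F\cap(E\cup E'),
\]
and \eqref{eq:step+} follows. If $F\subset E'$, we apply \eqref{eq:sub} to $F$ and $E\cap E'$, and take $G=F\cup(E\cap E')$.
\end{proof}

In particular, $D^\pm$ are nonnegative and nondecreasing in $t$. In the next statement it is important that the two flows may have different time steps.

\begin{proposition}\label{prop:tube}
Let $A_h$, $B_{h'}$ be discrete flows starting from sets $A^0,B^0$ of finite perimeter, and let $t,t'\ge0$. Assume that $A_h(\sigma)\subset B_{h'}(\sigma')$ whenever $\sigma\le t$, $\sigma'\le t'$ and $|\sigma-\sigma'|\le|t-t'|+h+h'$. Then
\[
\m(A^0,B^0)\le\m\big(A_h(t),B_{h'}(t')\big)+D^+(A_h,t)+D^-(B_{h'},t').
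\]
\end{proposition}

\begin{proof}
We follow the pair of indices $(i,j)=([\lambda t/h],[\lambda t'/h'])$ as $\lambda$ goes from $0$ to $1$. When both indices jump together, we increase them one after the other. By assumption, $A^i\subset B^j$ for all the pairs encountered.

Consider a move from $(i,j)$ to $(i+1,j)$. If $A^{i+1}\subset F\subset B^j$, then $A^i\subset F\cup A^i\subset B^j$, and \eqref{eq:step+} yields
\[
\m(A^i,B^j)\le\m(A^{i+1},B^j)+P(A^i\cup A^{i+1})-P(A^{i+1}).
\]
Consider a move from $(i,j)$ to $(i,j+1)$. If $A^i\subset F\subset B^{j+1}$, then $A^i\subset F\cap B^j\subset B^j$, and \eqref{eq:step-} yields
\[
\m(A^i,B^j)\le\m(A^i,B^{j+1})+P(B^j\cap B^{j+1})-P(B^{j+1}).
\]
We conclude by adding these inequalities.
\end{proof}

\section{Convergence of the perimeters}\label{sec:conv}

We say that a bounded set $E^0$ of finite perimeter satisfies $(PC)$ if there is a unique flat flow $E(t)$ starting from $E^0$ and, for every choice of the discrete flows,
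\[
\limsup_{h\to0}P(E_h(t'))\le P(E(t))\qquad\text{for all }0<t<t'.\eqno(PC)
\]
In this case, lower semicontinuity shows that $t\mapsto P(E(t))$ is nonincreasing, and that $P(E_h(t))\to P(E(t))$ at each of its continuity points. The perimeters thus converge for all but countably many times, and \eqref{eq:per} follows by dominated convergence.

Inequality \eqref{eq:upper} involves the dissipations of one flow, and Proposition~\ref{prop:tube} those of its neighbors. To match them we use an elementary property of arbitrary real functions, which goes back to W.~H.~Young.

\begin{lemma}\label{lem:young}
Let $I\subset\R$ and $f:I\to\R$. For all but countably many $s\in I$, there is a strictly decreasing sequence $s_j\to s$ in $I$ with $\limsup_jf(s_j)\le f(s)$, and there is also a strictly increasing one.
\end{lemma}

\begin{proof}
If there is no such decreasing sequence, then $s$ is isolated from the right in the set $\{f<c\}$, for some rational $c>f(s)$. A subset of $\R$ has at most countably many points which are isolated from the right. The other case is symmetric.
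\end{proof}

Let now $u_0,u$ be as in Theorem~\ref{th:CMNP}, and set
\[
U_s:=\{u_0>s\},\qquad I:=\{s>0:P(U_s)<\infty\}.
\]

\begin{proposition}\label{prop:fixed}
For every $q\ge0$ there is an at most countable set $N_q$ with the following property. If $s\in I\setminus N_q$, $0\le t\le q$ and $\{u(\cdot,t)>s\}\subset F\subset\{u(\cdot,t)\ge s\}$, then the discrete flows starting from $U_s$ satisfy
\[
\limsup_{h\to0,\ q'\to q}P(E_h(q'))\le P(F).
\]
\end{proposition}

\begin{proof}
For $s\in I$ define
\[
\beta^\pm(s):=\liminf_{h\to0,\ q'\to q}\ \inf_{E_h}D^\pm(E_h,q')\ \in[0,P(U_s)],
\]
where the infimum is over the discrete flows with step $h$ starting from $U_s$. By \eqref{eq:upper},
\begin{equation}\label{eq:one}
\limsup_{h\to0,\ q'\to q}P(E_h(q'))\le P(U_s)-\beta^+(s)-\beta^-(s).
\end{equation}

Let $s_1<s<s_2$ belong to $I$. Choose $h_k,h_k'\to0$, $q_k,q_k'\to q$, and discrete flows $A_{h_k}$ from $U_{s_2}$ and $B_{h_k'}$ from $U_{s_1}$, such that
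\[
D^+(A_{h_k},q_k)\to\beta^+(s_2),\qquad D^-(B_{h'_k},q'_k)\to\beta^-(s_1).
\]
The times $t_k:=\min(t,q_k)$ and $t_k':=\min(t,q_k')$ tend to $t$. By Theorem~\ref{th:CMNP}, for $k$ large we have $A_{h_k}(t_k)\subset F\subset B_{h_k'}(t_k')$, and also
\[
A_{h_k}(\sigma)\subset\{u(\cdot,\sigma)>s\}\subset B_{h'_k}(\sigma')
\]
for all $\sigma,\sigma'\le t$ with $|\sigma-\sigma'|\le|t_k-t_k'|+h_k+h_k'$. We apply Proposition~\ref{prop:tube}, use that $D^\pm$ are nondecreasing in time, and let $k\to\infty$. This gives
\begin{equation}\label{eq:two}
\m(U_{s_2},U_{s_1})\le P(F)+\beta^+(s_2)+\beta^-(s_1).
\end{equation}

Let $N_q$ consist of the levels with $|\{u_0=s\}|>0$, together with the exceptional points of Lemma~\ref{lem:young} for $\beta^+$ and $\beta^-$. For $s\in I\setminus N_q$, we let $s_2\downarrow s$ along the sequence that the lemma provides for $\beta^+$, and $s_1\uparrow s$ along the one for $\beta^-$. Any sets lying between $U_{s_2}$ and $U_{s_1}$ converge to $U_s$ in $L^1$, so \eqref{eq:two} and lower semicontinuity give
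\[
P(U_s)\le P(F)+\beta^+(s)+\beta^-(s).
\]
Together with \eqref{eq:one}, this is the claim.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $\phi,\psi$ be arbitrary norms and let $u_0\in C_c(M)$, $u_0\ge0$. There is an at most countable set $N\subset(0,\infty)$ such that, for every $s\in(0,\infty)\setminus N$ with $P(\{u_0>s\})<\infty$, the set $\{u_0>s\}$ satisfies $(PC)$.

In particular, its flat flow $E(t)$ is unique, and for every choice of the discrete flows
\[
\lim_{h\to0}P(E_h(t))=P(E(t))\qquad\text{for all but countably many }t>0,
\]
so that \eqref{eq:per} holds. Moreover $E(t)=\{u(\cdot,t)>s\}$ up to a null set, for a.e.~$t$.
\end{theorem}

\begin{proof}
Let $N$ be the union of the sets $N_q$, for rational $q>0$, and of the countable set of levels $s>0$ for which $\{u=s\}$ has positive measure in space-time. Fix $s\in I\setminus N$. By Theorem~\ref{th:CMNP}, every flat flow starting from $U_s$ satisfies, up to null sets,
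\[
\{u(\cdot,t)>s\}\subset E(t)\subset\{u(\cdot,t)\ge s\}\qquad\text{for all }t>0.
\]
This determines $E(t)$ for a.e.~$t$, and by continuity for all $t>0$. Given $0<t<t'$, pick a rational $q\in(t,t')$. Since $P(E_h(t'))\le P(E_h(q))$, Proposition~\ref{prop:fixed} with $F=E(t)$ gives $(PC)$.
\end{proof}

After integration over the levels, no exceptional time remains. Let $E_h^s$ be the discrete flow from $U_s$ obtained by always selecting the largest minimizer. These flows are nested, and the functions $u_h(\cdot,t):=\int_0^\infty\chi_{E^s_h(t)}\,ds$ converge to $u$ locally uniformly.

\begin{corollary}
If in addition $u_0\in BV(M)$, then $\int_M\phi(Du_h(\cdot,t))\to\int_M\phi(Du(\cdot,t))$ locally uniformly in $t\ge0$, and the limit is continuous in $t$.
\end{corollary}

\begin{proof}
Let $h_k\to0$ and $t_k\to q$. We have $P(E^s_{h_k}(t_k))\le P(U_s)$, which is integrable in $s$. The coarea formula, Fatou's lemma and Proposition~\ref{prop:fixed} with $t=q$ give
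\[
\limsup_k\int_M\phi(Du_{h_k}(\cdot,t_k))\le\int_0^\infty P(\{u(\cdot,q)>s\})\,ds=\int_M\phi(Du(\cdot,q)).
\]
Lower semicontinuity gives the opposite bound for the lower limit. As the sequences are arbitrary, both claims follow.
\end{proof}

When the neighboring flows can be produced by an invariance of the scheme, we obtain results for a prescribed initial set. We use first dilations, and then translations in time.

\begin{corollary}
Let $E^0\subset\R^d$ be a bounded open set of finite perimeter with $0\in E^0$ and $\overline{E^0}\subset\lambda E^0$ for all $\lambda>1$. Then $E^0$ satisfies $(PC)$.
\end{corollary}

\begin{proof}
The gauge $g(x)=\inf\{\lambda>0:x\in\lambda E^0\}$ is continuous. For $u_0=(2-g)^+$ and $0<s<2$ we have $U_s=(2-s)E^0$, so some dilate of $E^0$ satisfies $(PC)$. This property is invariant under dilations, since $(E^n)$ is a discrete flow with step $h$ if and only if $(\lambda E^n)$ is one with step $\lambda^2h$.
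\end{proof}

\begin{proposition}\label{prop:shrink}
Let $E^0$ be a bounded open set of finite perimeter. Assume that for every $\tau>0$ there is a compact set $K\subset E^0$ such that $E_h(\tau)\subset K$ for all small $h$ and all discrete flows starting from $E^0$. Then $E^0$ satisfies $(PC)$.
\end{proposition}

\begin{proof}
Fix $\tau,T>0$, and take $u_0\ge0$ supported in $E^0$ and equal to $1$ on $K$. We apply Theorem~\ref{th:CMNP} to the flows starting from $E_h(\tau)$ and from $E^0$. It shows that any two discrete flows from $E^0$ satisfy
\begin{equation}\label{eq:shift}
E_h(\sigma+\tau)\subset\{u(\cdot,\sigma)>1/2\}\subset E'_{h'}(\sigma')
\end{equation}
for $\sigma,\sigma'\in[0,T]$, provided $h$, $h'$ and $|\sigma-\sigma'|$ are small. Hence any two flat flows satisfy $E(t+\tau)\subset E'(t)$, and uniqueness follows as $\tau\to0$.

Let now $0<t<t'$, $\tau<\min(t,t'-t)$ and $j=\lceil2\tau/h\rceil$. By \eqref{eq:shift}, for small $h$ Proposition~\ref{prop:tube} applies to $A^n=E^{n+j}$ and $B^n=E^n$ up to the time $t-\tau$, and $A_h(t-\tau)\subset E(t)\subset B_h(t-\tau)$. Using \eqref{eq:upper}, we get
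\[
\m(E^j,E^0)\le P(E(t))+D^+(E_h,t')+D^-(E_h,t')\le P(E(t))+P(E^0)-P(E_h(t')).
\]
By Theorem~\ref{th:CMNP}, any given compact subset of $E^0$ lies in $E^j$ if $\tau$, and then $h$, are small. Therefore $\liminf_{\tau\to0}\liminf_{h\to0}\m(E^j,E^0)\ge P(E^0)$, and $(PC)$ follows.
\end{proof}

\begin{remark}
Under the condition $(MC_\delta)$ of \cite{CN}, with $\delta>0$, one has $d_{E^n}\ge d_{E^0}+\delta nh$ \cite[Corollary 2.4]{CN}. Proposition~\ref{prop:shrink} then applies, and the coarea formula gives back the strict convergence of the arrival times in \cite[Theorem 3.1]{CN}. That paper also allows non-even $\phi,\psi$. Our arguments use evenness only through the results quoted in Section~\ref{sec:def}.
\end{remark}

\section{An example with loss of perimeter}\label{sec:ex}

In this section $d\ge3$, $M=(\R/2\Z)^{d-1}\times\R$ and $\phi(\nu)=\psi(\nu)=\sum_i|\nu_i|$. Distances are thus measured in the maximum norm. Points of $M$ are denoted by $\xi$.

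\begin{theorem}\label{th:example}
There exist a bounded open set $E^0\subset M$ of finite perimeter, with $\partial E^0=\overline{\partial^*E^0}$ and $|\partial E^0|=0$, and positive sequences $h_k,p_k,\e_k\to0$, such that every discrete flow with step $h_k$ starting from $E^0$ satisfies
\[
\{|\xi_d|<p_k\}\subset E_{h_k}(t)\subset\{|\xi_d|<2\e_k\}\qquad\text{for all }t\ge1/2.
\]
Consequently, for $t\ge1/2$ the corresponding flat flows are empty, while $P(E_{h_k}(t))\ge2^d$ for all $k$. In particular, \eqref{eq:per} fails along every subsequence of $(h_k)$.
\end{theorem}

Since $E^0=\{(1-d_{E^0})^+>1\}$, the set $N$ cannot be removed from Theorem~\ref{th:main}.

Given $p>0$ such that $1/(2p)$ is an integer, we use the $1$-Lipschitz functions
\[
x=\dist(\xi_1,2\Z)\in[0,1],\qquad y=\dist(\xi_2,4p\Z)\in[0,2p],\qquad z=|\xi_d|
\]
as coordinates. The set $E^0$ will be a perturbation of
\[
X:=\{z<\min(x,1/2)\},
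\]
a slab pinched along $\{x=z=0\}$. For $0<\eta<p$, $2p<\theta<3/4$ and $|\omega|\le\eta$ we define
\[
S(\eta,\theta,\omega):=\big\{z<\min(\theta,\max(b,x+\omega)),\ \max(x,y)>a\big\},\qquad a=p-\eta,\quad b=p+\eta.
\]
In this set the pinch is replaced by a row of small holes. It is a crystalline analogue of Scherk's singly periodic minimal surface.

The idea is as follows. For $\eta=0$ the holes are in unstable equilibrium, and as long as they are open the slab becomes thinner at a speed of order one. We choose $\eta$ so small that they close just before the slab collapses, after which a thin slab remains forever. Tiny cubes placed near the pinch will force the first step of the scheme, for $h=h_k$, to create such holes at the scale $p_k$.

\subsection{Calibrations}

A field $\zeta\in L^\infty(M;[-1,1]^d)$ with $g:=\Div\zeta\in L^1_{\rm loc}$ satisfies $\int_Fg\le P(F)$ for every bounded set $F$. We say that $\zeta$ \emph{calibrates} $F$ if equality holds. The following comparison argument is classical; see for instance \cite[Section 4.1]{CN} for a similar computation.

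\begin{lemma}\label{lem:cal}
Let $\zeta$ calibrate $S'$, and let $F$ solve $(ATW)$ with datum $E$.
\begin{itemize}
\item[(a)] If $E\subset S$ and $hg+d_S>0$ a.e.~outside $S'$, then $F\subset S'$.
\item[(b)] If $E\supset S$ and $hg+d_S<0$ a.e.~in $S'$, then $F\supset S'$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:sub}, $P(F\cap S')\le P(F)+P(S')-P(F\cup S')\le P(F)-\int_{F\setminus S'}g$. Comparing $F$ with $F\cap S'$ we find $\int_{F\setminus S'}(hg+d_E)\le0$, and (a) follows since $d_E\ge d_S$. In the same way, comparing $F$ with $F\cup S'$ gives $\int_{S'\setminus F}(hg+d_E)\ge0$, and (b) follows.
\end{proof}

The conclusions hold up to null sets. They hold everywhere for our barriers, which coincide with their points of density one. All our fields have the form
\[
\zeta=-f_1\nabla x-f_2\nabla y+f_3\nabla z,\qquad0\le f_i(x,y,z)\le1.
\]
Here $f_1$ is absolutely continuous in $x$ and vanishes for $x=0,1$; $f_2$ is absolutely continuous in $y$ and vanishes for $y=0,2p$; and $f_3$ is absolutely continuous in $z$ and vanishes for $z=0$. No continuity in the other variables is needed, and
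\[
g=-\partial_xf_1-\partial_yf_2+\partial_zf_3.
\]
Integrating along lines parallel to the axes, we see that $\zeta$ calibrates $S(\eta,\theta,\omega)$ provided that
\begin{itemize}
\item $f_1=1$ on $\{x=a,\ y<a,\ z<b\}$ and on $\{b<z=x+\omega<\theta\}$;
\item $f_2=1$ on $\{y=a,\ x<a,\ z<b\}$;
\item $f_3=1$ on $\{z=\min(\theta,\max(b,x+\omega))\}$.
\end{itemize}
We denote by $\Lambda_{\alpha,\beta}$ the continuous function on $[0,L]$ which vanishes at $0$ and $L$, equals $1$ on $[\alpha,\beta]$, and is affine on the two remaining intervals. We take $L=1$ when the variable is $x$, and $L=2p=a+b$ when it is $y$. We now define two calibrations, depending on a small $r>0$.

\medskip\noindent\emph{The outer field}, for $\omega\ge0$ and $r<a$. Let $f_1=\Lambda_{a-r,\theta-\omega}(x)$, $f_3=\min(1,z/b)$, and
\[
f_2=\begin{cases}\Lambda_{a-r,a}(y)&\text{if }z<b,\\ \Lambda_{a-r,a-r}(y)&\text{if }z>b,\ x<a-r,\\0&\text{otherwise.}\end{cases}
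\]
At almost every point outside $S(\eta,\theta,\omega)$, one of the following holds:
\begin{itemize}
\item[(O1)] $\max(x,y)<a-r$, and $g\ge-\frac2{a-r}$;
\item[(O2)] $x<a$, $\max(x,y)>a-r$, and $g\ge\frac1{b+r}-\frac1{a-r}$;
\item[(O3)] $x>a$, $z>b$, and $g=\frac1{1-\theta+\omega}\chi_{\{x>\theta-\omega\}}$.
\end{itemize}
Let us check (O2). If $z<b$, then $y<a$, $\partial_zf_3=1/b$, and at most one of $\partial_xf_1,\partial_yf_2$ is nonzero, with value $1/(a-r)$. If $z>b$, then $g=0$ for $x>a-r$, and equality holds in (O2) for $x<a-r$.

\medskip\noindent\emph{The inner field}, for $\omega\le0$ and $r<\eta$. Set
\[
\bar a=a+r,\qquad\bar b=b-r,\qquad e=b-\omega,\qquad c=\theta-\omega+r,\qquad
\kappa=\frac{\bar b-\bar a}{e\bar b+\bar a(e-\bar a)}.
\]
The last denominator equals $2pe-\bar a^2$, and $\bar a<e\le p+2\eta$. Hence
\begin{equation}\label{eq:kappa}
\frac{2(\eta-r)}{p^2+6p\eta-\eta^2}\le\kappa\le\frac1{\bar a}-\frac1{\bar b}.
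\end{equation}
Let $f_3=\min(1,z/\bar b)$ and
\[
f_2=\begin{cases}\Lambda_{a,\bar a}(y)&\text{if }x<a,\\ \Lambda_{\bar a,\bar a}(y)&\text{if }a<x<\bar a,\\ \kappa\bar a\,\Lambda_{\bar a,\bar a}(y)&\text{if }\bar a<x<e,\\0&\text{if }x>e,\end{cases}
\qquad
f_1=\begin{cases}\displaystyle\int_0^x(\kappa-\partial_yf_2)\,dx'&\text{if }y>\bar a,\ x<e,\\[3mm] \Lambda_{a,c}(x)&\text{otherwise.}\end{cases}
\]
The integral is increasing in $x$, and at $x=e$ it equals $\kappa e+\bar a/\bar b+\kappa\bar a(e-\bar a)/\bar b=1$. So $f_1$ is admissible.

On $\{x<e,\ \max(x,y)>a\}$, the quantity $-\partial_xf_1-\partial_yf_2$ equals $-\kappa$ where $\max(x,y)>\bar a$, and is at most $-1/\bar a$ elsewhere. By \eqref{eq:kappa}, at almost every point of $S(\eta,\theta,\omega)$ one of the following holds:
\begin{itemize}
\item[(I1)] $z<\bar b$, $\max(x,y)>\bar a$, and $g\le\frac1{\bar b}+\frac1{1-c}$;
\item[(I2)] $x<e$, $z<b$, and $g\le-\kappa$;
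\item[(I3)] $x>e$, $z>\bar b$, and $g=\frac1{1-c}\chi_{\{x>c\}}$.
\end{itemize}

\subsection{Collapse of the slab}

\begin{proposition}\label{prop:collapse}
Let $0<\e<1/10$. For every sufficiently small $p$ there exist $\gamma\in(0,p/10)$ and $h_0>0$ such that, if $h<h_0$ and
\begin{equation}\label{eq:start}
S(3\gamma,\tfrac12-\gamma,-2\gamma)\subset E\subset S(5\gamma,\tfrac12+\gamma,2\gamma),
\end{equation}
then every discrete flow starting from $E$ satisfies
\begin{itemize}
\item[(i)] $\partial E_h(t)\cap\{z<1/4\}\subset\{|z-x|\le2p\}$ for $t\le1/10$;
\item[(ii)] $\{z<p\}\subset E_h(t)\subset\{z<2\e\}$ for $t\ge3/8$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\vartheta(t)=1-\sqrt{1/4+2t}$, define $T\in(1/4,3/8)$ by $\vartheta(T)=\e$, and set $\gamma=p\exp(-2T/p^2)$. Consider the solutions of
\[
\dot\eta^+=\frac{2\eta^+}{p^2-2(\eta^+)^2},\qquad\dot\eta^-=\frac{2\eta^-}{p^2+6p\eta^-},\qquad\dot\theta^\pm=-\frac1{1\pm p-\theta^\pm},
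\]
with $\eta^\pm(0)=4\gamma\pm\gamma$ and $\theta^\pm(0)=\frac12\pm\gamma$. Let $S^\pm(t):=S(\eta^\pm(t),\theta^\pm(t),\pm2\gamma)$.

Let $T^+$ be the time at which $\eta^+=p/2$, and $T^-$ the time at which $\eta^-=p$. Separation of variables gives
\[
T^\pm=\tfrac12p^2\log(p/\gamma)+O(p^2)=T+O(p^2).
\]
Moreover $\theta^\pm\to\vartheta$ uniformly on $[0,1]$ as $p\to0$. For small $p$ we therefore have
\[
\tfrac14<T^\pm<\tfrac38,\qquad4p<\theta^\pm(T^\pm)<2\e,\qquad\theta^-(\tfrac1{10})>\tfrac14.
\]
We fix such a $p$. Below, $r$ is chosen small and then $h$ is taken small, uniformly in time. In Steps 1 and 2 we write
\[
S'=S(\eta,\theta,\omega),\qquad S=S(\eta-\lambda,\theta+\mu,\omega)
\]
for the barrier at times $t+h$ and $t$, respectively. The increments $\lambda,\mu$ are positive and $O(h)$. The numbers $a,b$ and the calibration refer to $S'$.

\smallskip\noindent\emph{Step 1: $E^n\subset S^+(nh)$ for $nh\le T^+$.}
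Here $\eta\in[5\gamma,p/2]$ and $\omega=2\gamma<p$. By the differential equations, for small $r$ and $h$,
\[
\frac\lambda h>\frac{2(\eta+r)}{p^2-(\eta+r)^2}=\frac1{a-r}-\frac1{b+r},\qquad\frac\mu h<\frac1{1-\theta+\omega}.
\]
We check that the outer field satisfies $hg+d_S>0$ a.e.~outside $S'$.

In case (O1) we have $d_S\ge r$, which suffices for small $h$. In case (O2) the point has $x<a$, and either $y<a$ or $z>b$. On the other hand, all points of $S$ with $x<a+\lambda$ have $y>a+\lambda$ and $z<b-\lambda$. Thus $d_S\ge\lambda>-hg$. In case (O3) we have $g\ge0$, so only the points of $S\setminus S'$ matter. These satisfy $\theta\le z<x+\omega$, and hence $d_S\ge-\mu>-hg$.

The claim follows from Lemma~\ref{lem:cal}(a) by induction.

\smallskip\noindent\emph{Step 2: $E^n\supset S^-(nh)$ for $nh<T^-$.}
Now $\eta\in[3\gamma,p)$ and $\omega=-2\gamma>-p$. By \eqref{eq:kappa}, for small $r$ and $h$,
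\[
\frac\lambda h\le\frac{2\eta}{p^2+6p\eta}<\kappa,\qquad\frac\mu h>\frac1{1-c},\qquad\lambda,\mu<\frac r2.
\]
We check that the inner field satisfies $hg+d_S<0$ a.e.~in $S'$.

The set $S$ contains $\{z<b-\lambda,\ \max(x,y)>a+\lambda\}$. In case (I1) this gives $d_S\le-r/2$, which suffices for small $h$. In case (I2) it gives $d_S\le\lambda<-hg$. In case (I3) the point lies in $S$, so $d_S<0$, and $g=0$ unless $x>c$. If $x>c$, then $z<\theta$ and $x+\omega>\theta+2\mu$, so that $d_S\le-\mu<-hg$.

The claim follows from Lemma~\ref{lem:cal}(b) by induction.

\smallskip\noindent\emph{Step 3: Conclusion.}
For $nh\le1/10$ we have $\partial E^n\subset\overline{S^+(nh)}\setminus S^-(nh)$, which gives (i).

Let $n$ be the last index with $nh<T^-$. The estimates of Step 2 are uniform as $\eta\uparrow p$. They apply to $S=S^-(nh)$ and $S'=S(\eta,\theta^-(nh+h),-2\gamma)$ for every $\eta\in(\eta^-(nh),p)$. Letting $\eta\uparrow p$ we find $E^{n+1}\supset\{z<p\}$. Also, Step 1 gives $E_h(T^+)\subset\{z<2\e\}$ for small $h$.

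Both slabs are calibrated by $f_1=f_2=0$, $f_3=\min(1,2z/p)$, for which $g=\frac2p\chi_{\{z<p/2\}}$. If $h<p^2/4$, Lemma~\ref{lem:cal} with $S=S'$ shows that the two inclusions persist at all later steps. This proves (ii).
\end{proof}

\subsection{The first step}

Let $p,\gamma$ be as above, $S_0:=S(4\gamma,\frac12,0)$, $a=p-4\gamma$ and $b=p+4\gamma$. Up to a null set, $S_0\triangle X$ is the open set $R:=R^+\cup R^-$, where
\[
R^+:=\{x<z<b,\ \max(x,y)>a\}\subset S_0\setminus X,\qquad R^-:=\{z<x<a,\ y<a\}\subset X\setminus S_0.
\]
Note that $R\subset\{x,z<2p\}\setminus\partial X$, and that $\overline R$ contains $\{x=z=0\}$.

\begin{lemma}\label{lem:first}
For $h$ small enough the following holds. If $G\triangle X\subset R\cup\{x,z<h^2\}$ and $|d_G|\le h^2$ on $R$, then every solution $E$ of $(ATW)$ with datum $G$ satisfies \eqref{eq:start}.
\end{lemma}

\begin{proof}
We first show that $S_0$ is the unique minimizer of $P$ among the sets $F$ with $F\triangle S_0\subset R$. Take the inner field of $S_0$ with $r=\gamma$. Replace $f_3$ by $\min(1,z/\min(x,\frac12))$ and, on $\{x,y<a\}$, replace $f_1$ by $\min(1,x/\min(z,a))$. The new field has integrable divergence and still calibrates $S_0$. It satisfies $g\le-\kappa<0$ in $R^+$, and $g=1/x-1/a>0$ in $R^-$. Hence
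\[
P(F)\ge\int_Fg=P(S_0)+\int_{F\triangle S_0}|g|,
\]
as claimed.

Consider now any sequence $h\to0$, with corresponding sets $G,E$. On $R\cup\{x,z<h^2\}$ we have $|d_G|\le2h^2$, and elsewhere $G=S_0$ up to a null set. Comparison with $S_0$ gives
\[
P(E)+\frac1h\int_{E\triangle G}|d_G|\le P(S_0)+\frac1h\int_{S_0\triangle G}|d_G|\le P(S_0)+Ch.
\]
On each compact set disjoint from $\partial X\cup\overline R$, the function $|d_G|$ is bounded away from zero as $h\to0$. Thus any $L^1$ limit $F$ of the sets $E$ satisfies $F\triangle S_0\subset R$ and $P(F)\le P(S_0)$. It follows that $|E\triangle S_0|\to0$.

Finally, for small $h$ we have $d_G/h\ge-1$ a.e.~outside $S_0$, and $d_G/h\le1$ a.e.~in $S_0$. Suppose that $\xi\in E$ and $d_{S_0}(\xi)\ge\gamma$. The usual comparison of $E$ with $E\setminus B(\xi,\rho)$, $\rho<\gamma$, uses only the lower bound on $d_G/h$, and gives $|E\cap B(\xi,\gamma)|\ge c_d\gamma^d$. This is impossible for small $h$. Comparison with $E\cup B(\xi,\rho)$ excludes in the same way the points $\xi\notin E$ with $d_{S_0}(\xi)\le-\gamma$. So $\{d_{S_0}\le-\gamma\}\subset E\subset\{d_{S_0}<\gamma\}$, which implies \eqref{eq:start}.
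\end{proof}

\subsection{Construction of the initial set}

The cubes designed for one time step must not disturb the smaller time steps. This will follow from a locality property of the scheme.

\begin{lemma}\label{lem:split}
Let $G,K$ be bounded sets with $\dist(\partial G,\partial K)>2C_0\sqrt h$. Every solution of $(ATW)$ with datum $G\triangle K$ equals $G'\triangle K'$ up to a null set, where $G',K'$ are solutions with data $G,K$.
\end{lemma}

\begin{proof}
Up to a constant, the functional with datum $E$ is $P(F)+\frac1h\int_{F\triangle E}\dist(\cdot,\partial E)$. By \eqref{eq:Linfty}, in each of the three problems we may restrict to sets which differ from the datum only within distance $C_0\sqrt h$ of its boundary. These neighborhoods of $\partial G$ and $\partial K$ are at positive distance. The competitors for $G\triangle K$ are therefore the sets $G'\triangle K'$, with $G',K'$ competitors for $G,K$, and the functional is the sum of the two functionals.
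\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:example}]
Let $\e_k=1/(k+10)$. We choose inductively decreasing sequences $p_k$, $h_k$, and finite unions $K_k\subset\{x,z<1/10\}\setminus\partial X$ of disjoint closed cubes with sides parallel to the axes. Write $K_{<k}=\bigcup_{j<k}K_j$ and $\ell_k=\dist(K_{<k},\partial X)\in(0,1/10]$, with $\ell_1=1/10$.

First, take $p_k<\min(\e_k,\ell_k/4)$ so small that Proposition~\ref{prop:collapse} applies with $\e=\e_k$, and that $2p_k<h_{k-1}^2$ if $k>1$. Let $R_k$ be the corresponding set $R$. It is disjoint from $K_{<k}$.

Next, take $h_k<\e_k$ so small that Proposition~\ref{prop:collapse} and Lemma~\ref{lem:first} apply. We also require $2C_0\sqrt{h_k}$ to be less than $\ell_k/2$ and less than the mutual distances of the cubes of $K_{<k}$.

Finally, take a finite $(h_k^2/2)$-dense subset of $R_k$, and let $K_k\subset R_k$ be a union of disjoint cubes centered at its points. We take them so small that $P(K_k)\le2^{-k}$ and $\dist(\cdot,\partial K_k)\le h_k^2$ on $R_k$.

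Let $E^0$ be the interior of $X\triangle\bigcup_kK_k$. It has finite perimeter. The cubes accumulate only on $\{x=z=0\}\subset\partial X$, so $\partial E^0=\partial X\cup\bigcup_k\partial K_k$. This is a null set, and it is the closure of $\partial^*E^0$.

Fix $k$ and a discrete flow $(E^n)$ with step $h=h_k$. Let $G^0$ be the interior of $X\triangle\bigcup_{j\ge k}K_j$, which satisfies the assumptions of Lemma~\ref{lem:first}. For any discrete flow $(G^n)$, Proposition~\ref{prop:collapse} then applies with initial set $G^1$. We have
\[
\dist(\partial G^n,K_{<k})\ge\ell_k/2\qquad\text{for }nh\le1/10.
\]
Indeed, each point of $\partial G^n$ either has $z\ge1/4$ or lies within distance $2p_k$ of $\partial X$. For $n\ge1$ this is (i), and for $n=0$ it holds by construction.

By Lemma~\ref{lem:split} and \eqref{eq:Linfty}, the cubes of $K_{<k}$ evolve independently of each other, and as they would in $\R^d$. They are Wulff shapes: at each step a cube of half-side $\rho$ either disappears or becomes a smaller concentric cube, whose half-side $\rho'$ satisfies $\rho'(\rho-\rho')=(d-1)h$ (see \cite{CMNP}). Since $\rho<1/10$ initially, every discrete flow $(K^n)$ from $K_{<k}$ stays in $K_{<k}$ and is empty for $nh\ge1/100$.

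By Lemma~\ref{lem:split} and induction, $E^n=G^n\triangle K^n$ for two such flows. In particular $E^n=G^n$ for $nh\ge1/100$. Proposition~\ref{prop:collapse}(ii) now gives the required inclusions for $t\ge3/8+h$, and hence for $t\ge1/2$. Every line parallel to the last axis enters and leaves $E_{h_k}(t)$, so that $P(E_{h_k}(t))\ge2\cdot2^{d-1}$.
\end{proof}

\begin{remark}
The example uses periodicity to avoid the ends of the row of holes. It uses the crystalline anisotropy to make the slab collapse in finite time. It also relies on the fact that the pinch can be resolved in several ways. Whether \eqref{eq:per} holds for every non-fattening initial set remains open.
\end{remark}

\end{document}
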